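# The broken Brownian ratchet on a random protein: speed, stable laws and Sinai diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A protein diffuses through a nanopore and is kept from sliding back by ratcheting molecules, which bind behind the pore and later dissociate. We allow the force, the binding rate and the law of the dwell time to vary along the protein, and we assume neither fast binding nor equilibrium. For every sequence, the law of the translocated length is given exactly by a Riccati equation. For random sequences we deduce the speed and the phase diagram under load. As the load grows, Gaussian fluctuations give way to stable fluctuations, then to sublinear motion of order $t^\kappa$, and at the stall force to motion of order $\log^2t$. The thresholds and exponents depend on the kinetics only through the mean occupancy of the chain. This establishes, at finite binding and dissociation rates, the anomalous dynamics that Kafri, Lubensky and Nelson predicted from a model with instantaneous binding.

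## 1 Introduction

Many proteins enter the endoplasmic reticulum or a mitochondrion by being threaded through a narrow pore. On the far side, chaperones of the Hsp70 family attach to the chain. A bound chaperone cannot pass the pore, so thermal motion is turned into directed transport. This is the *ratcheting mechanism* of Simon et al. (1992) and Peskin et al. (1993). Whether it explains translocation, or whether the chaperones also pull, is an old question (Elston 2002). To decide it, one must know how a realistic ratchet behaves under a load, such as the force needed to unfold the protein. Two features of the real system matter here. Chaperones leave the chain again, after an ATP-driven cycle with several steps. They also prefer some stretches of amino acids to others (Rüdiger et al. 1997).

Exact results are available for homogeneous chains if molecules never dissociate. See D'Orsogna et al. (2007) for a lattice model, Depperschmidt and Pfaffelhuber (2010) for the Brownian ratchet, and Depperschmidt and Götz (2012) for the Brownian ratchet under load. With dissociation, a molecule far behind the pore can become the reflection boundary again, so all bound molecules must be remembered. Depperschmidt et al. (2013) introduced this process as the *broken Brownian ratchet*, Model I, and bounded its lower and upper speed away from zero and infinity. They computed a speed only for an approximation, in which the molecules behind the current boundary are in equilibrium. Xu and Zhang (2019) use a similar approximation on a lattice.

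Heterogeneous chains have mostly been treated by assuming fast binding, which replaces the molecules by an effective potential (Ambjörnsson and Metzler 2004; Abdolvahab et al. 2011). In such a description, Kafri et al. (2004) found that a random sequence changes the force–velocity relation qualitatively. In a whole interval of forces around the stall force, the chain moves like $t^\kappa$ with $\kappa<1$. They point out that their description needs fast kinetics, and they expect the effect to survive in models with more states and rates.

The aim of this paper is to prove this for the full broken ratchet, with finite rates and general dwell times. Theorem 1 solves the model on an arbitrary sequence. Theorem 2 gives the speed on a stationary ergodic sequence. Our main result, Theorem 3, gives the limit laws on an i.i.d. sequence.

These limit laws are those found for random walks in random environment by Kesten et al. (1975), Sinai (1982) and Golosov (1983). Their theorems do not apply here, since the position is not Markovian even when the sequence is fixed. Several ideas in the proofs have precedents. Riccati equations were used for diffusions in random potentials by Kawazu and Tanaka (1997). An equation for a Laplace transform with a shifted argument, as in Theorem 1(c), occurs in the microtubule model of Hryniv and Menshikov (2010). Enriquez et al. (2009) expressed the scale of the stable law through the tail constant of Kesten (1973).

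## 2 The model

We make the following assumptions.

1. The protein diffuses through the pore under a force, which may depend on the part of the chain inside the pore.
2. Bound molecules reflect the motion.
3. The chain is infinitely long, and its leading end cannot leave the pore.
4. Molecules are points. They bind anywhere on the translocated part, at a rate depending on the position.
5. Each molecule stays bound for an independent time, whose law depends on the position.

**Definition 2.1 (Sequence).** Fix $K\ge1$. A *sequence* $\omega=(b,\gamma,\nu)$ consists of Borel functions $b,\gamma$ on $[0,\infty)$ and a kernel of probability laws $\nu_x$ on $(0,\infty)$, with
$$|b|\le K,\qquad 0\le\gamma\le K,\qquad \nu_x((t,\infty))\le Ke^{-t/K}.$$
Let $G_x(t)=\int(z-t)^+\nu_x(dz)$, so that $m(x)=G_x(0)$ is the mean dwell time. Set
$$a=2b+\gamma m,\qquad V(x)=-\int_0^xa(z)\,dz. \tag{2.1}$$
The restriction of $\omega$ to $[k,k+1)$, shifted to $[0,1)$, is called *cell $k$*.

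**Definition 2.2 (Broken Brownian ratchet on a sequence).** Fix a *wall* $y\ge0$. Let $W$ be a Brownian motion and $\mathcal N$ an independent Poisson process with intensity $ds\,\gamma(r)dr\,\nu_r(dz)$. A point $(s,r,z)\in\mathcal N$ with $y<r<X_s$ is a molecule bound at $r$ during $[s,s+z)$. Other points are ignored. Let $R_t$ be the maximum of $y$ and the positions of the molecules bound at time $t$. The translocated length $X$ solves
$$dX_t=dW_t+b(X_t)\,dt+d\Pi_t,\qquad X_t\ge R_t, \tag{2.2}$$
where the *push* $\Pi$ is continuous, non-decreasing, and increases only when $X_t=R_t$. The push of the wall is $L_t=\int_0^t\mathbf 1_{\{X_s=y\}}d\Pi_s$.

The *state* $\zeta_t$ consists of $X_t$ and the bound molecules with their remaining dwell times. We write $P_y,E_y$ for the ratchet with wall $y$, started at $y$ without molecules.

**Remark 2.3 (Interpretation).** Between binding and dissociation events, (2.2) is a reflecting diffusion. The scale transformation gives it a locally Lipschitz coefficient, so it has a unique strong solution. Lemma 3.1 excludes explosion, and $\zeta$ is a strong Markov process. For $b=0$, constant $\gamma$ and $\nu_x=\mathrm{Exp}(\delta)$, the law $P_0$ is Model I of Depperschmidt et al. (2013) with a permanent boundary at $0$, as in their simulations. The tail condition on $\nu$ allows any fixed finite-state chemical cycle.

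For $\lambda\ge0$ define
$$u_\lambda(x)=2E_x\!\int_0^\infty\! e^{-\lambda t}dL_t,\qquad c_\lambda(x)=2+2\gamma(x)\,E_x\!\int_0^\infty\! e^{-\lambda t}G_x(t)\,dL_t. \tag{2.3}$$
Both depend only on the sequence on $[x,\infty)$. We write $U=u_0$. For $\lambda>0$, let $\mathbf e$ be an independent exponential time with rate $\lambda$.

**Theorem 1 (Law of the ratchet on an arbitrary sequence).** *The function $c$ is bounded by a constant depending only on $K$, and the following hold.*

*(a) The map $t\mapsto P_0(X_t>x)$ is non-decreasing. For $\lambda>0$,*
$$P_0(X_{\mathbf e}>x)=\exp\Big(-\lambda\int_0^xu_\lambda(z)\,dz\Big)=E\exp\Big(-\frac\lambda2\int_0^{\tau}c_\lambda(Y_s)\,ds\Big), \tag{2.4}$$
*where $Y$ is a unit-variance diffusion with drift $-a/2$ started at $x$, and $\tau$ is its hitting time of $0$. For almost every $x$,*
$$\partial_xu_\lambda=\lambda u_\lambda^2+au_\lambda-c_\lambda. \tag{2.5}$$

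*(b) We have*
$$U(x)=\int_x^\infty c_0(z)e^{V(z)-V(x)}dz\in(0,\infty]. \tag{2.6}$$
*If $\int_0^\infty e^V<\infty$, then $X_t\to\infty$ almost surely. Otherwise $X$ almost surely returns to $0$ at arbitrarily large times. If $\int_0^\infty e^{-V}<\infty$, then $X_t$ converges in law to the density proportional to $e^{-V}$.*

*(c) If $\nu_x=\mathrm{Exp}(\delta(x))$, then*
$$c_\lambda(x)=2+\frac{\gamma(x)}{\delta(x)}\,u_{\lambda+\delta(x)}(x).$$
*This determines $c$ as follows. Given a bounded $\tilde c\ge2$, let $\tilde u_\lambda=-H'/(\lambda H)$, where $H$ is the bounded solution of $H''-aH'=\lambda\tilde c_\lambda H$ with $H(0)=1$. The iterates of $\tilde c\mapsto2+(\gamma/\delta)\tilde u_{\lambda+\delta}$ converge to $c$ uniformly and geometrically fast.*

With $c$ replaced by $2$, (2.4) describes the reflecting diffusion with drift $a/2$, which is the fast-binding approximation. So for the law at a fixed time, the entire memory of the ratchet is contained in one bounded weight.

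Now let the sequence be random, with $K$ deterministic. We write $\mathbb P,\mathbb E$ for the law of the sequence together with the ratchet run under $P_0$.

**Theorem 2 (Speed on a stationary sequence).** *If the cells are stationary and ergodic, then almost surely*
$$\lim_{t\to\infty}\frac{X_t}t=v:=\Big(\mathbb E\int_0^1\!\!\int_x^\infty c_0(z)e^{V(z)-V(x)}dz\,dx\Big)^{-1}. \tag{2.7}$$
*The speed is positive if and only if $\mathbb E\int_0^\infty e^V<\infty$.*

For i.i.d. cells put $\xi=e^{V(1)}$. Then $v>0$ if and only if $\mathbb E\xi<1$. Extend the cells to an i.i.d. family on $\mathbb Z$, and put $J_n=\int_{-n}^0e^{-V}$ and $J=J_\infty$.

**Theorem 3 (Limit laws on an i.i.d. sequence).** *Let the cells be i.i.d. Under $\mathbb P$, as $t\to\infty$, the following hold.*

*(a) If $\mathbb E\xi^2<1$, then $(X_t-vt)/\sqrt t$ converges in law to a non-degenerate centred Gaussian.*

*(b) Suppose that $V(1)$ is non-arithmetic and $\mathbb E\xi^\kappa=1$ for some $\kappa\in(0,2)$. Then*
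$$\Theta=\frac{\mathbb E[U(0)^\kappa-(\xi U(1))^\kappa]\;\mathbb E[J^\kappa-(J-J_1)^\kappa]}{\kappa\,\mathbb E[\xi^\kappa\log\xi]}$$
*lies in $(0,\infty)$. For $\kappa\ne1$, let $\mathcal S$ be the stable variable with $\mathbb Ee^{-s\mathcal S}=\exp\big(-\Theta\frac{\pi\kappa}{\sin\pi\kappa}s^\kappa\big)$ for $s>0$. Then*
$$\begin{aligned}
(X_t-vt)/t^{1/\kappa}&\Rightarrow-v^{1+1/\kappa}\mathcal S&&\text{if }1<\kappa<2,\\
X_t\log t\,/\,t&\Rightarrow1/\Theta&&\text{if }\kappa=1,\\
X_t/t^\kappa&\Rightarrow\mathcal S^{-\kappa}&&\text{if }0<\kappa<1.
\end{aligned}$$

*(c) If $\mathbb EV(1)=0$ and $\sigma^2=\operatorname{Var}V(1)>0$, then $\sigma^2X_t/\log^2t\Rightarrow\mathfrak m$, where $\mathbb Ee^{-s\mathfrak m}=\tanh(\sqrt{2s})/\sqrt{2s}$.*

**Remark 2.4 (Phase diagram, the role of the kinetics, and scope).**

1. Apply a load $F$, so that $b=b_0-F/2$, and let $A=\int_0^1(2b_0+\gamma m)$. Put $F_0=\mathbb EA$ and $F_j=-j^{-1}\log\mathbb Ee^{-jA}$ for $j=1,2$. If $A$ is not constant, then $F_2<F_1<F_0$. For $F_2<F<F_0$, the exponent $\kappa$ solves $\mathbb Ee^{\kappa(F-A)}=1$. Subject to the non-arithmetic condition, the phases are as follows.

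| Load | Behaviour of $X_t$ |
|---|---|
| $F<F_2$ | positive speed, Gaussian fluctuations |
| $F_2<F<F_1$ | positive speed, fluctuations of order $t^{1/\kappa}$ |
| $F=F_1$ | order $t/\log t$ |
| $F_1<F<F_0$ | order $t^\kappa$ |
| $F=F_0$ | order $\log^2t$ |
| $F>F_0$ | converges in law |

2. The thresholds and exponents depend on the kinetics only through the mean occupancy $\gamma m$, so the fast-binding approximation predicts them correctly. It overestimates the speed, since $c_0>2$ wherever $\gamma>0$.

3. A constant pulling force shifts all thresholds equally. It therefore cannot close the interval $[F_1,F_0)$, in which the protein is translocated at zero speed.

4. We do not treat the fluctuations for $\kappa=2$, the arithmetic case of (b), molecules of finite size, or backward transport without a wall.

## 3 Proofs: Fixed sequences

We collect a priori bounds in Section 3.1. In Section 3.2 we show that the part of the ratchet above any level is again a ratchet, which is the key to the exact solution. Theorem 1 is proved in Section 3.3.

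The letter $C$ denotes positive constants depending only on $K$. Let $T_x$ be the hitting time of $x$. Let $\Lambda^x$ be the semimartingale local time of $X$ at $x$, for which we use Tanaka's formula and the occupation formula (Revuz and Yor 1999, Ch. VI). Write
$$\Phi=\lambda u_\lambda,\qquad h(y,x)=P_y(X_{\mathbf e}>x).$$

### 3.1 A priori bounds

**Lemma 3.1 (Finite speed, push of the wall, monotonicity).**

*(i) There is $\varepsilon>0$, depending only on $K$, such that from any state with $X_0\le x$,*
$$P(T_{x+1}>\varepsilon)\ge\tfrac12,\qquad Ee^{-\lambda T_{x+k}}\le\Big(\frac{1+e^{-\lambda\varepsilon}}2\Big)^k\quad(k\in\mathbb N).$$

*(ii) From any state, $EL_t\le\sqrt t+Kt$.*

*(iii) The map $t\mapsto P_0(X_t>x)$ is non-decreasing and left-continuous.*

*Proof.* (i) Initially there is no molecule above $x$. With probability at least $1-K\varepsilon$, no point of $\mathcal N$ falls in $(x,x+1]$ by time $\varepsilon$. In that case $X$ receives no push above $x$ before $T_{x+1}\wedge\varepsilon$. It can then reach $x+1$ by time $\varepsilon$ only if $W$ oscillates by at least $1-K\varepsilon$. This gives the first bound for small $\varepsilon$. The second follows by the strong Markov property.

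(ii) Since $\Pi-L$ is non-decreasing, Skorokhod's formula gives $L_t\le\sup_{s\le t}(Ks-W_s)$.

(iii) Drive two ratchets with wall $0$ by the same $W$ and $\mathcal N$. Start $X$ at $0$ without molecules, and $X'$ in an arbitrary state. As long as $X\le X'$, every molecule of the first is a molecule of the second, so $R\le R'$.

The order persists while the boundaries are constant. To see this, let $\mathsf s'=\exp(-2\int b)$ and apply Itô's formula to $((\mathsf s(X)-\mathsf s(X'))^+)^2$. The terms containing $b$ cancel, $\mathsf s'$ is locally Lipschitz, and $\Pi$ does not increase while $X>X'$. Localization and Gronwall's lemma give $X\le X'$.

Monotonicity in $t$ now follows from the Markov property. Left-continuity follows from monotonicity and Fatou's lemma. ∎

By (ii), $u_\lambda\le2(\lambda^{-1/2}+K/\lambda)$. Also $G_x(t)\le K^2e^{-t/K}$. Hence
$$2\le c_\lambda\le C,\qquad0\le c_0-c_\lambda\le C\lambda,\qquad\Phi\le C\ \text{ for }\lambda\le1. \tag{3.1}$$
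If two sequences agree on $[x,x+k]$, their ratchets with wall $x$ agree in law up to $T_{x+k}$. By (ii), later times contribute at most $CE_xe^{-T_{x+k}/K}$ to $c_\lambda(x)$. So by (i), the two weights satisfy
$$|c_\lambda(x)-\tilde c_\lambda(x)|\le Ce^{-k/C}. \tag{3.2}$$

### 3.2 The ratchet above a level

Let $\zeta^x$ be the state with position $X\vee x$ and with the molecules at positions $\le x$ removed.

**Lemma 3.2 (Restriction).** *Start a ratchet with wall $y\le x$ from any state with $X_0\le x$. Let $\alpha_t=\int_0^t\mathbf 1_{\{X_s>x\}}ds$. Then $\alpha_\infty=\infty$ almost surely, and $\zeta^x$, run in the clock $\alpha$, has law $P_x$. In this clock, the push of the wall $x$ is $\Lambda^x/2$.*

*Proof.* The increments of $X$ dominate those of $W_t-Kt$, and $X\ge y$. So in each unit time interval, with conditional probability bounded below, $X$ stays above $x$ throughout the second half. Thus $\alpha_\infty=\infty$.

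Tanaka's formula reads
$$(X_t-x)^+=\int_0^t\mathbf 1_{\{X>x\}}\big(dW+b(X)\,ds+d\Pi\big)+\tfrac12\Lambda^x_t. \tag{3.3}$$
On an interval where $\alpha$ is constant we have $X\le x$, so all terms of (3.3) are constant there.

In the clock $\alpha$, the stochastic integral has quadratic variation $t$. The points of $\mathcal N$ with $X_s>x$ and $r>x$ have compensator $dt\,\gamma(r)dr\,\nu_r(dz)$. A continuous martingale with bracket $t$ and a point process with such a deterministic compensator, in one filtration, are an independent Brownian motion and Poisson process (Ikeda and Watanabe 1989, Thm. II.6.3).

A molecule at $r>x$ keeps $X$ above $x$ for as long as it is bound. *Its dwell time is therefore the same in both clocks.* Finally, $\mathbf 1_{\{X>x\}}d\Pi$ acts only at the highest molecule above $x$. The term $d\Lambda^x$ acts only when $X=x$, and then no molecule above $x$ is bound. So the time-changed process satisfies Definition 2.2 with wall $x$. ∎

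**Lemma 3.3 (Lack of memory).** *For $y\le x$ and measurable $f\ge0$,*
$$E_y\int_0^\infty e^{-\lambda t}\mathbf 1_{\{X_t>x\}}f(\zeta^x_t)\,dt=h(y,x)\,E_x\int_0^\infty e^{-\lambda t}f(\zeta_t)\,dt,\qquad E_y\Lambda^x_{\mathbf e}=h(y,x)\,u_\lambda(x).$$

*Proof.* We may assume that $f$ is bounded. Let $\Gamma_t$ be either $\int_0^t\mathbf 1_{\{X_s>x\}}f(\zeta_s^x)ds$ or $\Lambda^x_t$. Put $\bar\Gamma=E_x\Gamma_{\mathbf e}$, which is finite.

Realize $\mathbf e$ as the first ring of an independent Poisson clock. Let $\mathbf e^+$ be the first ring while $X>x$, and $\mathbf e^-$ the first ring while $X\le x$. As in the previous proof, the rings with $X>x$ form, in the clock $\alpha$, a Poisson process independent of the restricted ratchet. Hence $E\Gamma_{\mathbf e^+}=\bar\Gamma$ from every initial state with $X_0\le x$.

On $\{\mathbf e^-<\mathbf e^+\}$ we restart at $\mathbf e^-$, when the position is at most $x$. This gives
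$$\bar\Gamma=E_y\Gamma_{\mathbf e^+}=E_y\Gamma_{\mathbf e}+P_y(\mathbf e^-<\mathbf e^+)\,\bar\Gamma.$$
Since $P_y(\mathbf e^+<\mathbf e^-)=h(y,x)$, we get $E_y\Gamma_{\mathbf e}=h(y,x)\bar\Gamma$. For the second claim, note that $\Lambda^x=2L$ under $P_x$. ∎

### 3.3 Proof of Theorem 1

We first find the law of $X_{\mathbf e}$ in terms of $u_\lambda$. We then compute the mean push of the molecules and insert it into Tanaka's formula. The last two steps prove (b) and (c).

**Step 1: The law at an exponential time.** By the occupation formula and Lemma 3.3, $X_{\mathbf e}$ has density $\Phi(x)h(y,x)$ under $P_y$. Hence
$$h(y,x)=\exp\Big(-\int_y^x\Phi\Big). \tag{3.4}$$
By Lemma 3.1(i), this decays exponentially in $x$.

**Step 2: The push of the molecules.** While a molecule $(s,r,z)$ is bound, $\zeta^r$ evolves as a ratchet with wall $r$, started from $\zeta^r_s$. The push of that wall is the push of the molecule. Let
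$$\varphi_r(\zeta)=E\int_0^\infty e^{-\lambda t}\nu_r((t,\infty))\,dL_t$$
for the ratchet with wall $r$ started from $\zeta$. The strong Markov property at binding times and the compensation formula for $\mathcal N$ give
$$E_0\int_0^{\mathbf e}\mathbf 1_{\{X>x\}}d\Pi=\int_x^\infty\gamma(r)\,E_0\Big[\int_0^\infty e^{-\lambda s}\mathbf 1_{\{X_s>r\}}\varphi_r(\zeta^r_s)\,ds\Big]dr.$$
By Lemma 3.3 and the Markov property, the inner expectation is $h(0,r)$ times
$$E_r\int_0^\infty ds\int_s^\infty e^{-\lambda t}\nu_r((t-s,\infty))\,dL_t=E_r\int_0^\infty e^{-\lambda t}\big(m(r)-G_r(t)\big)dL_t.$$
Writing $H=h(0,\cdot)$ and using (2.3), we obtain
$$E_0\int_0^{\mathbf e}\mathbf 1_{\{X>x\}}d\Pi=\frac12\int_x^\infty(\gamma mu_\lambda-c_\lambda+2)H. \tag{3.5}$$

**Step 3: The Riccati equation.** Take expectations in (3.3) at time $\mathbf e$. By Lemma 3.3 and (3.5), for every $x$,
$$\int_x^\infty H=\int_x^\infty bu_\lambda H+\frac12\int_x^\infty(\gamma mu_\lambda-c_\lambda+2)H+\frac12u_\lambda(x)H(x).$$
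That is, $u_\lambda(x)H(x)=\int_x^\infty(c_\lambda-au_\lambda)H$. So $u_\lambda$ is locally Lipschitz. Since $H'=-\lambda u_\lambda H$, we get (2.5) and
$$H''-aH'=\lambda c_\lambda H,\qquad\text{equivalently}\qquad(e^VH')'=\lambda c_\lambda e^VH. \tag{3.6}$$
As $H$ is bounded and $c_\lambda\ge2$, the Feynman–Kac formula gives the second equality in (2.4). With Lemma 3.1(iii), this proves (a).

Put $I(x,z)=\int_x^ze^{V(z)-V(y)}dy$. Integrating (3.6) once and twice gives, for $x\le w$,
$$\Phi(x)=\Phi(w)h(x,w)e^{V(w)-V(x)}+\lambda\int_x^wc_\lambda(z)h(x,z)e^{V(z)-V(x)}dz, \tag{3.7}$$
$$1-h(x,w)=\Phi(w)h(x,w)I(x,w)+\lambda\int_x^wc_\lambda(z)h(x,z)I(x,z)\,dz. \tag{3.8}$$

**Step 4: Recurrence and transience.** As $\lambda\downarrow0$, we have $u_\lambda\uparrow U$ and $c_\lambda\uparrow c_0$. Suppose $U(x)<\infty$. By (3.7),
$$\Phi(w)h(x,w)\le\lambda U(x)e^{V(x)-V(w)},$$
so $h(x,w)\to1$ for every $w$. Then (3.7) gives "$\ge$" in (2.6). Conversely, if $\int e^V<\infty$, then $e^{V(w)}\to0$ because $V$ is Lipschitz. Letting $w\to\infty$ in (3.7) gives "$\le$".

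Let $O_x$ be the total time spent in $[0,x]$. If $\int e^V<\infty$, then Lemma 3.3 with $\lambda\downarrow0$ gives
$$E_0O_x=M_x:=\int_0^xU<\infty. \tag{3.9}$$
By Lemma 3.1(i), each visit to $[0,x]$ is followed, with conditional probability at least $1/2$, by a time $\varepsilon$ in $[0,x+1]$. Since $O_{x+1}<\infty$, the set of visit times is almost surely bounded. So $X_t\to\infty$.

If $\int e^V=\infty$, then $E_0L_\infty=\infty$. No molecule is bound when $L$ increases, so $L_\infty$ has the lack-of-memory property. Hence $L_\infty=\infty$ almost surely.

Finally, by (a), $P_0(X_t>x)$ increases to $\lim_{\lambda\downarrow0}h(0,x)=P(\tau<\infty)$. If $\int e^{-V}<\infty$, this equals $\int_x^\infty e^{-V}/\int_0^\infty e^{-V}$.

**Step 5: Exponential dwell times.** Here $G_x(t)=e^{-\delta(x)t}/\delta(x)$, which gives the formula for $c_\lambda$.

Suppose $\theta^{-1}c\le\tilde c\le\theta c$ with $\theta\ge1$. Let $\tilde h(x,z)=\exp(-\lambda\int_x^z\tilde u_\lambda)$. Both $h(x,z)$ and $\tilde h(x,z)$ are Feynman–Kac expectations for $Y$, run from $z$ until it hits $x$. Jensen's inequality gives $h^\theta\le\tilde h\le h^{1/\theta}$. Letting $z\downarrow x$, we find $\theta^{-1}u\le\tilde u\le\theta u$.

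The next iterate therefore lies between $2+\theta^{-1}(c-2)$ and $2+\theta(c-2)$. Put $q=1-2/\sup c<1$ and $\theta'=1+q(\theta-1)$. Since $(1-q+q/\theta)\theta'\ge1$, the next iterate lies between $c/\theta'$ and $\theta'c$. This proves (c). ∎

## 4 Proofs: Random sequences

Theorem 2 is proved in Section 4.1. For Theorem 3 we encode the law of $X_t$ by random times $S_x$ and record some moment bounds in Section 4.2. The main work is to compute the averaged Laplace transform of $S_n$, in Section 4.3. We conclude in Section 4.4. Constants may now also depend on the law of the sequence and on fixed exponents.

### 4.1 Proof of Theorem 2

Let $\mu_\lambda=\mathbb E\int_0^1u_\lambda$, so that $\mu_\lambda\uparrow\mu:=1/v$ as $\lambda\downarrow0$. The criterion for $v>0$ follows from (2.6) and (3.1).

**Step 1: Upper bound.** After $T_{n+1}$, the ratchet stays above $n$ for an exponential time with probability at least some $p_\lambda>0$, because its increments dominate those of $W_t-Kt$. Hence $p_\lambda E_0e^{-\lambda T_{n+1}}\le h(0,n)$, and
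$$P_0(T_{n+1}\le\beta n)\le p_\lambda^{-1}\exp\Big(\lambda\beta n-\lambda\int_0^nu_\lambda\Big).$$
By the ergodic theorem this is almost surely summable if $\beta<\mu_\lambda$. So $\liminf T_n/n\ge\mu$, and $\limsup X_t/t\le v$. This settles the case $v=0$.

**Step 2: Lower bound.** Let $\mu<\infty$. By Lemma 3.2, the occupation times $O_{n+1}-O_n$ are stationary under $\mathbb P$. By (3.9), their mean is $\mu$. So $O_n/n$ converges almost surely to a limit with mean $\mu$. Since $O_n\ge T_n$, Step 1 shows that this limit is $\mu$. It follows that
$$T_n/n\to\mu,\qquad(O_n-T_n)/n\to0.$$

Fix $\epsilon>0$ and let $n'=n+\lceil\epsilon n\rceil$. By Lemma 3.1(i) there is $\beta>0$ with the following property. If $X$ returns to $n$ after $T_{n'}$, the conditional probability that it regains $n'$ within time $\beta n$ is exponentially small in $n$. By the Borel–Cantelli lemma, for large $n$ such a return forces $O_{n'}-T_{n'}\ge\beta n$. This is false for large $n$. So eventually $X_t>n$ for all $t\ge T_{n'}$, and $\liminf X_t/t\ge v/(1+\epsilon)$. ∎

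### 4.2 Inversion, moments and tails

From now on the cells are i.i.d. By Lemma 3.1(iii), for each sequence and each $x$ there is a $[0,\infty]$-valued variable $S_x$ with
$$P_0(X_t>x)=P_0(S_x<t)\ \text{ for all }t,\qquad E_0e^{-\lambda S_x}=h(0,x). \tag{4.1}$$

We use the continuity theorem in the following form. If $Ee^{-sZ_n}\to Ee^{-sZ}<\infty$ for all $s>0$, with $Z$ real-valued, then $Z_n\Rightarrow Z$. Indeed, the laws tilted by $e^{-z}$ have moment generating functions that converge near $0$. They therefore converge weakly, and so the original laws converge vaguely to a probability law.

Suppose $\mathbb E\xi^p<1$ for some $p>0$. For $x\in[k,k+1]$ we have $U(x)\le CU(k)$. Bounding the integrals by sums over cells gives
$$\sup_x\mathbb EU(x)^p+\sup_x\mathbb EI(0,x)^p+\mathbb EJ^p<\infty. \tag{4.2}$$
Integrating (2.5) from $x$ to $\infty$ yields
$$D(x):=\lambda U(x)-\Phi(x)=\int_x^\infty e^{V(z)-V(x)}\big(\Phi(z)^2+\lambda(c_0-c_\lambda)(z)\big)dz. \tag{4.3}$$
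For $z\ge k$, the quantities $U(z)$, $\Phi(z)$ and $D(z)$ are independent of the cells before $k$.

**Lemma 4.1 (Tail of $U$).** *In case (b) of Theorem 3, $\mathbb P(U(0)>t)\sim C_Ut^{-\kappa}$, where*
$$C_U=\frac{\mathbb E[U(0)^\kappa-(\xi U(1))^\kappa]}{\kappa\,\mathbb E[\xi^\kappa\log\xi]}\in(0,\infty).$$

*Proof.* We use the implicit renewal theorem of Goldie (1991, Thm. 2.3). Let $\xi>0$ satisfy $\mathbb E\xi^\kappa=1$ and $\mathbb E\xi^\kappa\log^+\xi<\infty$, with $\log\xi$ non-arithmetic. Let $Z$ be independent of $\xi$. If
$$t^{\kappa-1}\big(\mathbb P(Z>t)-\mathbb P(\xi Z>t)\big)$$
is absolutely integrable on $(0,\infty)$, then $t^\kappa\mathbb P(Z>t)$ converges to its integral divided by $\mathbb E\xi^\kappa\log\xi$.

Take $Z=U(1)$, which has the law of $U(0)$. By (2.6), $U(0)=\xi U(1)+Q$ with $1/C\le Q\le C$. The dependence of $Q$ on $U(1)$ is irrelevant. The integrand is non-negative, and its integral is $\kappa^{-1}\mathbb E[U(0)^\kappa-(\xi U(1))^\kappa]$. This is positive, and it is finite by (4.2), which holds for all $p<\kappa$. ∎

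### 4.3 The averaged Laplace transform

In this section we are in case (b) of Theorem 3. Put
$$\theta(\lambda)=\Theta\,\frac{\pi\kappa}{\sin\pi\kappa}\,\lambda^\kappa\quad(\kappa\ne1),\qquad\theta(\lambda)=\Theta\,\lambda\log\frac1\lambda\quad(\kappa=1).$$

**Proposition 4.2.** *If $\lambda\downarrow0$ and $n=O(\lambda^{-\kappa})$, then*
$$\log\mathbb Eh(0,n)=-\mathbf 1_{\{\kappa>1\}}\,n\lambda/v-n\theta(\lambda)(1+o(1))+o(1).$$

Fix $0<\eta<2(\kappa\wedge1)-\kappa$. Choose $p<\kappa$, with $p>1$ if $\kappa>1$, so close to $\kappa$ that $p_1=p\wedge1$ satisfies
$$p+\eta>\kappa,\qquad2p_1-\eta>\kappa. \tag{4.4}$$
We work with blocks of length $N=\lceil\lambda^{-\eta}\rceil$. Let $g(x)=x/(1+x)$. The next three lemmas reduce the problem to one block, approximate $1-h(0,N)$ by $g(\lambda M_N)$, and compute the mean of the latter.

**Lemma 4.3 (Reduction to one block).** *If $n=O(\lambda^{-\kappa})$, then*
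$$\log\mathbb Eh(0,n)=-\frac nN\big(1-\mathbb Eh(0,N)\big)+o(1).$$

*Proof.* **Step 1: Finite range.** Let $z_k\ge0$ be a fixed function of the cells $k,\dots,k+\ell$, where $1\le\ell\le N$. Put $m_j=\mathbb Ez_0^j$ and assume $\ell m_1\le1/4$. Let $\Psi(n)=\mathbb E\exp(-\sum_{k=0}^{n-1}z_k)$, with $\Psi(n)=1$ for $n\le0$. We claim that, with an absolute implied constant,
$$\log\Psi(n)=-\frac nN(1-\Psi(N))+O\big(\ell m_1+nNm_1^2+n\ell^2m_2/N\big). \tag{4.5}$$

By stationarity,
$$d(n):=\Psi(n)-\Psi(n+1)=\mathbb E\big[(1-e^{-z_0})e^{-(z_1+\dots+z_n)}\big]\le m_1\Psi(n-\ell).$$
Induction gives $\Psi(n+1)\ge(1-2m_1)\Psi(n)$, since $(1-2m_1)^{-\ell}\le2$. Hence $\Psi(n-j)=\Psi(n)(1+O(\ell m_1))$ for $0\le j\le3\ell$.

For $n\ge3\ell$, delete $z_{\ell+1},\dots,z_{2\ell}$ from the exponent in $d(n)$. By independence the result is $d(\ell)\Psi(n-2\ell)$. The error is at most
$$\mathbb E\big[z_0\,(z_{\ell+1}+\dots+z_{2\ell})\,e^{-(z_{3\ell+1}+\dots+z_n)}\big]=\ell m_1^2\,\Psi(n-3\ell).$$
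So $d(n)/\Psi(n)=d(\ell)+O(\ell m_1^2)$ for $n\ge3\ell$, and the ratio is $O(m_1)$ for smaller $n$. Summing logarithms gives
$$\log\Psi(n)=-nd(\ell)+O(\ell m_1+n\ell m_1^2).$$
Moreover, $|d(k)-d(\ell)|$ is at most $\ell m_2$ for $k<\ell$, and at most $km_1^2$ for $k\ge\ell$. Summing over $k<N$ gives $1-\Psi(N)=Nd(\ell)+O(\ell^2m_2+N^2m_1^2)$. This proves (4.5).

**Step 2: Approximation.** Now let $z_k=\int_k^{k+1}\Phi\le C$ and $\ell=\lceil\log^2\lambda\rceil$. Suppose two sequences share the cells $0,\dots,\ell$. By (2.5), the difference $\Delta=\Phi-\tilde\Phi$ satisfies on $[0,\ell]$
$$(\Delta e^V)'=(\Phi+\tilde\Phi)\Delta e^V-\lambda(c_\lambda-\tilde c_\lambda)e^V.$$
Solve this backwards from $\ell$. Using $\Phi+\tilde\Phi\ge0$, (3.1) and (3.2), we get
$$|z_0-\tilde z_0|\le\epsilon_0:=C\wedge C\sum_{j=0}^\ell e^{V(j)-(\ell-j)/C}.$$
Since $\mathbb E\xi^{p_1}<1$, we have $\mathbb E\epsilon_0\le Ce^{-\ell/C}$. This is smaller than every power of $\lambda$.

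Let $\epsilon_k$ be the shift of $\epsilon_0$. Let $z_k^*$ be the value of $z_k$ when all cells after $k+\ell$ are replaced by a fixed cell. The variables $z_k^\pm=(z_k^*\pm\epsilon_k)^+$ are of the type in Step 1, and they satisfy
$$z_k^-\le z_k\le z_k^+,\qquad z_k^+-z_k^-\le2\epsilon_k.$$
As $z_0\le C(1\wedge\lambda U(0))$, both have $m_1\le C\lambda^{p_1}$ and $m_2\le C\lambda^p$. By (4.4), the error in (4.5) tends to $0$. Finally, $\Psi^+(n)\le\mathbb Eh(0,n)\le\Psi^-(n)$ and $\Psi^-(N)-\Psi^+(N)\le CNe^{-\ell/C}$. The lemma follows. ∎

**Lemma 4.4 (Approximation on one block).**
$$\mathbb E\,|1-h(0,N)-g(\lambda M_N)|\le C(\lambda^p+N^2\lambda^{2p_1})=o(N\lambda^\kappa).$$

*Proof.* Write $h=h(0,N)$ and $I(z)=I(0,z)$. By (2.6), $M_N=U(N)I(N)+\int_0^Nc_0I$. Together with (3.8), this gives
$$1-h(1+\lambda M_N)=-hI(N)D(N)-\lambda h\int_0^N(c_0-c_\lambda)I+\lambda\int_0^Nc_\lambda(z)I(z)\big(h(0,z)-h\big)dz.$$
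After division by $1+\lambda M_N$, the left side is $1-h-g(\lambda M_N)$. We bound the three terms on the right after the same division.

The first is at most $1\wedge I(N)D(N)$, and its two factors are independent. If $\kappa\le1$, its mean is at most $C\lambda^p$, by $D\le\lambda U$ and (4.2). If $\kappa>1$, use $\Phi^2\le C(\lambda U)^p$ and $\mathbb E\xi<1$ in (4.3). This gives $\mathbb ED(N)\le C\lambda^p$, and hence the same bound.

The second is at most $C\lambda(1\wedge\lambda M_N)$, by (3.1). Its mean is at most $CN\lambda^{1+p_1}$.

For the third, let $z\in[k,k+1]$. Then
$$h(0,z)-h\le h(0,z)\big(1\wedge\lambda(M_N-M_k)\big).$$
Also $\lambda\int_k^{k+1}c_\lambda I\,h(0,\cdot)$ is at most $1$ by (3.8), and at most $C\lambda(1+I(k))$. So cell $k$ contributes at most
$$\big(1\wedge C\lambda(1+I(k))\big)\big(1\wedge\lambda(M_N-M_k)\big).$$
These two factors are independent. By (4.2), the mean of their product is at most $CN\lambda^{2p_1}$. Sum over $k<N$ and use (4.4). ∎

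**Lemma 4.5 (Mean over one block).** *Let $f(x)=g(x)-\mathbf 1_{\{\kappa>1\}}x$. Then $\mathbb Ef(\lambda M_N)\sim N\theta(\lambda)$.*

*Proof.* **Step 1: Decoupling the increments.** For $k<N$ and $y\le k+1$, put
$$\tilde U(y)=U(k+1)e^{V(k+1)-V(y)},\qquad\tilde M_y=\int_0^y\tilde U.$$
By (2.6), $0\le U-\tilde U\le C$ on $[k,k+1]$, and
$$0\le M_y-\tilde M_y\le B_k:=C\int_0^{k+1}I(0,z)\,dz.$$
The variable $B_k$ is independent of $U(k+1)$. Consider the increment
$$f(\lambda M_{k+1})-f(\lambda M_k)=\int_k^{k+1}\lambda U(y)f'(\lambda M_y)\,dy.$$

First replace the factor $U(y)$ by $\tilde U(y)$. If $\kappa\le1$, this costs $O(\lambda)$. If $\kappa>1$, then $|f'(x)|\le2x$, so it costs $O(N\lambda^2)$ in mean.

Next replace $M_y$ by $\tilde M_y$. For $x,w\ge0$ we have $|f'(x+w)-f'(x)|\le2(1\wedge w)g'(x)$. So this costs at most
$$2(1\wedge\lambda B_k)\big(1\wedge C\lambda U(k+1)\big),$$
which has mean $O(N\lambda^{2p_1})$.

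By (4.4), all these errors are $o(|\theta(\lambda)|)$, uniformly in $k$. In the remaining integral, substitute $j=\tilde M_y/U(k+1)$. The limits of integration are independent of $U(k+1)$ and have the joint law of $(J_{k+1}-J_1,J_{k+1})$. Its mean is therefore
$$w_k(\lambda)=\mathbb E\int_{J_{k+1}-J_1}^{J_{k+1}}\psi(\lambda j)\,\frac{dj}j,\qquad\psi(s)=\mathbb E\big[sU(0)f'(sU(0))\big].$$

**Step 2: Asymptotics.** With $\chi(x)=xf'(x)$ we have $\psi(s)=\int_0^\infty\chi'(x)\,\mathbb P(U(0)>x/s)\,dx$.

If $\kappa\ne1$, then $|\chi'(x)|x^{-\kappa}$ is integrable. Lemma 4.1 gives $|\psi(s)|\le Cs^\kappa$ for all $s>0$, and
$$\lim_{s\downarrow0}s^{-\kappa}\psi(s)=C_U\,\kappa\int_0^\infty f'(x)x^{-\kappa}dx=C_U\,\kappa\,\frac{\pi\kappa}{\sin\pi\kappa}.$$
The last integral is the beta integral $\Gamma(1-\kappa)\Gamma(1+\kappa)$, continued analytically if $\kappa>1$.

The integral $\int_{J_{k+1}-J_1}^{J_{k+1}}j^{\kappa-1}dj$ is at most $J_1^\kappa/\kappa$ if $\kappa<1$, and at most $J_1J^{\kappa-1}$ if $\kappa>1$. Both bounds are integrable, which also shows that $0<\Theta<\infty$. By dominated convergence, $w_k(\lambda)/\theta(\lambda)$ is bounded and tends to $1$ as $\lambda\downarrow0$ and $k\to\infty$ jointly.

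If $\kappa=1$, Lemma 4.1 gives $\psi(s)\sim C_Us\log(1/s)$ as $s\downarrow0$, and $\psi(s)\le Cs(1+\log^+(1/s))$. Dominated convergence gives the same conclusion, with $\Theta=C_U\mathbb EJ_1$.

Summing over $k<N$ proves the lemma. ∎

Since $\mathbb EM_N=N/v$ for $\kappa>1$, Lemmas 4.3–4.5 together prove Proposition 4.2.

### 4.4 Proof of Theorem 3

The three cases are treated in turn. In the first two we find the limit law of $S_n$ and invert it by (4.1). Integer levels suffice, since $\mathbb P(X_t>x)$ is monotone in $x$.

**Step 1: The Gaussian case.** Here (4.2) holds with $p=2$. By (2.3) and (4.3), $D/\lambda^2$ increases as $\lambda\downarrow0$ to a function $D_2$ with
$$0<D_2(x)\le\int_x^\infty e^{V(z)-V(x)}(U(z)^2+C)\,dz.$$
Hence $\sigma_1^2:=2\,\mathbb E\int_0^1D_2$ lies in $(0,\infty)$. Take $\lambda=s/\sqrt n$. By monotonicity in $\lambda$ and the ergodic theorem, for almost every sequence and all $s>0$,
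$$\log E_0e^{-s(S_n-M_n)/\sqrt n}=\int_0^nD\longrightarrow\frac{s^2\sigma_1^2}2.$$
So, given the sequence, $(S_n-M_n)/\sqrt n\Rightarrow N(0,\sigma_1^2)$.

Now resample the cells after $\ell$, and denote the new value of $U$ by $U'$. By (2.6) and (3.2), $M_1$ changes by at most
$$C\sum_{j\le\ell}e^{V(j)-(\ell-j)/C}+Ce^{V(\ell)}\big(U(\ell)+U'(\ell)\big).$$
Its $L^2$ norm is exponentially small in $\ell$, because $\mathbb E\xi^2<1$. A stationary square-integrable function of an i.i.d. sequence with summable $L^2$ approximation errors satisfies the central limit theorem (Billingsley 1968, Thm. 21.1). Thus $(M_n-n/v)/\sqrt n\Rightarrow N(0,\sigma_2^2)$ for some $\sigma_2\ge0$.

Conditioning on the sequence in the characteristic function gives $(S_n-n/v)/\sqrt n\Rightarrow N(0,\sigma_1^2+\sigma_2^2)$. By (4.1), part (a) holds with variance $v^3(\sigma_1^2+\sigma_2^2)$.

**Step 2: The stable cases.** Apply Proposition 4.2 with $\lambda=sn^{-1/\kappa}$ if $\kappa\ne1$, and with $\lambda=s/(n\log n)$ if $\kappa=1$. The continuity theorem gives
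$$\frac{S_n-n/v}{n^{1/\kappa}}\Rightarrow\mathcal S\quad(\kappa>1),\qquad\frac{S_n}{n\log n}\Rightarrow\Theta\quad(\kappa=1),\qquad\frac{S_n}{n^{1/\kappa}}\Rightarrow\mathcal S\quad(\kappa<1).$$
By (4.1), for $\kappa>1$,
$$\mathbb P(X_t>vt+xt^{1/\kappa})\to\mathbb P(\mathcal S<-xv^{-1-1/\kappa}).$$
For $\kappa<1$ and $x>0$,
$$\mathbb P(X_t>xt^\kappa)\to\mathbb P(x^{1/\kappa}\mathcal S<1).$$
For $\kappa=1$, $\mathbb P(X_t>xt/\log t)$ tends to $1$ if $x\Theta<1$ and to $0$ if $x\Theta>1$. This proves (b).

**Step 3: The stall force.** Let $\rho=\log t$ and $\lambda=1/t=e^{-\rho}$. By Donsker's theorem, $V(\rho^2\cdot)/\rho$ converges in law to a Brownian motion $\mathcal V$ with variance $\sigma^2$. Along any sequence of times, Skorokhod's representation lets us assume almost sure locally uniform convergence.

Let $\tau_1$ be the first time at which $\mathcal V$ exceeds its running minimum by $1$. Let $x_*$ be the almost surely unique minimizer of $\mathcal V$ on $[0,\tau_1]$. We claim that
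$$h(0,x\rho^2)\to1\ \text{ if }x<x_*,\qquad h(0,x\rho^2)\to0\ \text{ if }x>x_*. \tag{4.6}$$
Below, $\epsilon>0$ and $C$ may depend on $\mathcal V$ and $x$.

Let $x<x_*$. Then $\min_{[0,x]}\mathcal V>\mathcal V(x_*)$, and the largest rise of $\mathcal V$ on $[0,x_*]$ is less than $1$. Use (3.7) with $w=x_*\rho^2$, together with (3.1). For large $\rho$, uniformly in $y\le x\rho^2$,
$$\Phi(y)\le Ce^{-\epsilon\rho}+C\lambda\rho^2e^{(1-\epsilon)\rho}.$$
So $\int_0^{x\rho^2}\Phi\to0$.

Let $x>x_*$. By monotonicity we may take $x<\tau_1$. Almost surely there is $\tau'>\tau_1$ with $\mathcal V(\tau')>\mathcal V(x_*)+1$ and $\min_{[x,\tau']}\mathcal V>\mathcal V(x_*)$. Put $y=x_*\rho^2$ and $w=\tau'\rho^2$. Then
$$h(0,x\rho^2)\le h(y,x\rho^2)=h(y,w)+\int_{x\rho^2}^w\Phi(z)h(y,z)\,dz.$$
By (3.7), the integrand is at most $Ce^{V(y)-V(z)}\le Ce^{-\epsilon\rho}$. Restricting the integral in (3.8) to $[w-1,w]$ gives
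$$h(y,w)\le C\lambda^{-1}e^{V(y)-V(w)}\le Ce^{-\epsilon\rho}.$$
This proves (4.6).

For $h=h(0,x\rho^2)$, Markov's inequality and (4.1) give
$$1-\frac{1-h}{1-e^{-1}}\le P_0(X_t>x\rho^2)\le e\,h.$$
Hence $X_t/\log^2t\Rightarrow x_*$ under $\mathbb P$. By scaling and Lévy's theorem, $\sigma^2x_*$ has the law of the last zero of a standard reflecting Brownian motion before it hits $1$. This variable has Laplace transform $\tanh(\sqrt{2s})/\sqrt{2s}$, which proves (c). ∎
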